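# Compound Selection without a Likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker sees $m$ i.i.d. observations on each of $n$ units and selects the units whose sample mean exceeds a threshold. Each unit has its own unknown distribution, assumed only to have finite variance. We show that the minimax regret against a class of thresholds of VC dimension $V$ is $\sqrt{V/n}+2^{-m}$, up to logarithmic factors in each term. About $\frac12\log_2 n$ observations per unit are therefore necessary and sufficient for the root-$n$ regret known for Gaussian data. Existing guarantees based on normal approximation need $m$ of order $n$. Our method is a distribution-free analogue of Stein's unbiased risk estimate. It is a form of cross-validation with signed resampling weights, and its bias is exponentially small in $m$ for every distribution. A variant covers $t$-statistics and other rules that use estimated standard errors.

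## 1. Introduction

Many selection problems begin with a small sample on each of many units: a class of students for each teacher, a batch of audit applications for each firm, or a cohort of children for each neighborhood. For unit $i=1,\dots,n$ we observe $X_{i1},\dots,X_{im}$, with unknown mean $\mu_i$ and sample mean $Y_i$. Selecting the unit has a known cost $k_i$. A decision maker who uses thresholds $\delta_i$ receives

$$
u=\frac1n\sum_{i=1}^n(\mu_i-k_i)\,\mathbf 1\{Y_i>\delta_i\}. \tag{1.1}
$$

The thresholds may be learned from all the units, so this is a compound decision problem in the sense of Robbins (1951).

The usual analysis treats $Y_i$ as exactly Gaussian with known variance. Under that assumption, Chen, Lei, Sudijono, Sun and Xie (2025), henceforth CLSSX, use the identity of Stein (1981) to build ASSURE, an almost unbiased estimator of expected utility. Maximizing it over a VC class of thresholds gives regret $\tilde O(n^{-1/2})$, with no model for the means.

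That guarantee is free of a prior, but it depends on the likelihood. Hirano (2023) questioned whether normal approximations can support compound decisions, and the available answers require large samples on each unit. For non-Gaussian data, Section 4.1 of CLSSX bounds the bias for a fixed rule by a term of order $(\log n)^2/\sqrt m$ and leaves regret open. This term falls below $n^{-1/2}$ only when $m$ exceeds $n$. In applications, $m$ is often far smaller than $n$.

This paper drops the likelihood altogether. We assume only that

$$
X_{i1},\dots,X_{im}\overset{\text{iid}}{\sim}G_i,\quad\text{independently across } i, \tag{1.2}
$$

where $G_1,\dots,G_n$ are unknown, unrelated distributions with finite variance. They may be skewed, discrete or heavy-tailed. Let $\mathfrak R(n,m,V)$ be the minimax regret against threshold classes of VC dimension $V$, measured relative to the root mean square of $Y_i-k_i$. Our main result is

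$$
c\Big(\sqrt{\tfrac Vn}+m^{-1/2}\,2^{-m}\Big)\;\le\;\mathfrak R(n,m,V)\;\le\;C\Big((\log n)^3\sqrt{\tfrac Vn}+m^5\,2^{-m}\Big). \tag{1.3}
$$

The price of not knowing the likelihood is thus $2^{-m}$, and the base of the exponential is exact. The lower bound uses only two-point distributions. Up to logarithmic factors, arbitrary data are no harder than binary data.

Our first contribution is an estimator of expected utility. The obstacle is that $\mu_i\Pr(Y_i>\delta)$ involves $m+1$ independent draws: $m$ to make the decision and one to score it. Leave-one-out cross-validation has the scoring draw, but it evaluates a decision based on only $m-1$ observations. We fill the vacant place by duplicating some of the remaining observations, and we combine the resulting decisions with signed weights. These weights reproduce the selection probability for $m$ observations with exponentially small error, whatever $G_i$ is (Theorem 1).

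Our second contribution is (1.3). Maximizing the new estimator gives the upper bound (Theorem 2), and no procedure does substantially better (Theorem 3). We also treat rules that use estimated standard errors. For these, a number of observations per unit that is polylogarithmic in $n$ again suffices (Theorem 4).

Three lines of work are closest to ours.

- **Normal approximation.** Besides CLSSX, Chen, Deb and Ignatiadis (2026) bound the squared-error regret of the Gaussian nonparametric maximum likelihood estimator by $1/n+1/m$, up to logarithms. They show that this is tight for that estimator.
- **Unknown likelihood with replicates.** Johns (1957) and Ignatiadis, Saha, Sun and Muralidharan (2023) allow arbitrary $G_i$. They hold out one observation and compete with oracles built from $m-1$ observations.
- **Binomial data.** Exponentially small errors are known in this one-parameter family (Skibinsky, 1968; Chen and Lei, 2025; Li and Yang, 2026). Davezies, D'Haultfœuille and Laage (2021) use Chebyshev approximation in a similar way for logit panels.

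To our knowledge, no exponentially accurate result was available for unrestricted distributions.

Section 2 defines the estimator and bounds its bias. Section 3 gives the regret bounds, and Section 4 gives two extensions. Proofs are in the Appendix.

**Notation.** We write $[n]=\{1,\dots,n\}$. The letters $c$ and $C$ denote positive absolute constants, and $\tilde O$ hides logarithmic factors.

## 2. Setup and Methodology

### 2.1. Preliminaries and decision rules

Assume (1.2), and let $\mu_i$ and $\sigma_i^2$ be the mean and variance of $G_i$. Each unit has fixed contextual information $z_i$, which includes $k_i$. The decision maker specifies a class of thresholds $\mathcal D=\{\delta(\cdot;\beta):\beta\in\mathcal B\}$. We take $\mathcal B$ countable to avoid questions of measurability. Let $V\ge1$ bound the VC dimension of the sets $\{(z,t):t>\delta(z;\beta)\}$. For example, thresholds that are linear in $p$ features of $z$ have $V\le p$.

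Write $u(\beta)$ for (1.1) with $\delta_i=\delta(z_i;\beta)$. The *welfare* of $\beta$ is

$$
W(\beta)=\mathbb E\,u(\beta)=\frac1n\sum_{i=1}^n(\mu_i-k_i)\Pr\{Y_i>\delta(z_i;\beta)\}.
$$

Probabilities are computed under the true $G_i$, with no approximation. A *procedure* maps all the data to selection probabilities $a_1,\dots,a_n\in[0,1]$. Its regret is

$$
\mathrm{Regret}_n=\sup_{\beta\in\mathcal B}W(\beta)-\frac1n\sum_{i=1}^n(\mu_i-k_i)\,\mathbb E a_i .
$$

A procedure that selects with an estimated $\hat\beta$ has regret $\sup_\beta W(\beta)-\mathbb Eu(\hat\beta)$, as in CLSSX. We measure regret on the scale $s$ given by

$$
s^2=\frac1n\sum_{i=1}^n\mathbb E(Y_i-k_i)^2=\frac1n\sum_{i=1}^n\Big\{(\mu_i-k_i)^2+\frac{\sigma_i^2}{m}\Big\}.
$$

In the local regime of Hirano and Porter (2009), $\mu_i-k_i=O(m^{-1/2})$ and so $s=O(m^{-1/2})$. Our bounds then apply to welfare multiplied by $\sqrt m$, which is the scaling in Section 4.1 of CLSSX.

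### 2.2. Signed cross-validation

**Imitating $q$ observations with $q-1$.** Fix $q\ge2$, and let $a$ be a symmetric function of $q$ arguments. Given $x=(x_1,\dots,x_{q-1})$, consider vectors $v$ of $q-1$ nonnegative integers that sum to $q$. Let $x^v$ be the list in which $x_\ell$ appears $v_\ell$ times, and let $r(v)$ be the number of nonzero entries of $v$. Define

$$
\tilde a(x)=-\sum_v\frac{(-1/2)^{\,q-r(v)}}{\binom{q-1}{r(v)}}\;a(x^v). \tag{2.1}
$$

For instance, when $q=3$,

$$
\tilde a(x_1,x_2)=\tfrac12\{a(x_1,x_1,x_2)+a(x_1,x_2,x_2)\}-\tfrac18\{a(x_1,x_1,x_1)+a(x_2,x_2,x_2)\}.
$$

The absolute values of the weights sum to $(3/2)^{q-1}-1$. Both the accuracy and the stability of $\tilde a$ therefore come from cancellation. This is easiest to see for products.

**Proposition 1.** *Let $a(x_1,\dots,x_q)=\prod_\ell\zeta(x_\ell)$, where $\zeta$ is a measurable complex function with $|\zeta|=1$. For i.i.d. $S_1,\dots,S_q$ with any distribution,*

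$$
\big|\mathbb E\,\tilde a(S_1,\dots,S_{q-1})-\mathbb E\,a(S_1,\dots,S_q)\big|\le2^{1-q},
\qquad\text{and}\qquad \sup_x|\tilde a(x)|\le\sqrt{\pi q}.
$$

The reason for the factor $-1/2$ is as follows. Let $\Pi$ be the projection onto constants in $L^2$. A fresh draw corresponds to $\Pi$, and a duplicate corresponds to the identity $I$. The bias of (2.1) is built from $q-1$ copies of $\Pi-\frac12I$. This operator is one half of a reflection, so its norm is $1/2$ under every distribution.

The constant $2^{1-q}$ is optimal. If $\zeta(S)=\pm1$ with mean $t$, the target is $t^q$. Any statistic of $q-1$ observations has an expectation that is a polynomial in $t$ of degree below $q$. By Chebyshev's theorem, its worst-case bias is at least $2^{1-q}$.

Threshold rules are not products, and their Fourier transforms are not integrable. Nevertheless, they obey the same bounds up to polynomial factors.

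**Theorem 1.** *Let $a_\delta(x_1,\dots,x_q)=\mathbf 1\{x_1+\dots+x_q>\delta\}$ with $\delta\in[-\infty,\infty]$. For i.i.d. real $S_1,\dots,S_q$ with any distribution,*

$$
\big|\mathbb E\,\tilde a_\delta(S_1,\dots,S_{q-1})-\Pr(S_1+\dots+S_q>\delta)\big|\le\epsilon_q,
\qquad\text{and}\qquad\sup_x|\tilde a_\delta(x)|\le\Lambda_q,
$$

*where*

$$
\epsilon_q=256\,q^4\log(q+1)\,2^{-q},\qquad \Lambda_q=8\,q^{3/2}\log(q+1).
$$

*For data in an arithmetic progression with $K+1\ge2$ terms, one may instead take $\epsilon_q=(2+\log qK)\,2^{1-q}$ and $\Lambda_q=(2+\log qK)\sqrt{\pi q}$.*

The theorem needs no moment, density or non-lattice condition. Its general constants are conservative, but those for gridded data are small. With $q=20$ integer scores between 0 and 100, the bias is below $2\times10^{-5}$.

The proof has two steps. On a population of $M$ real numbers, a threshold rule is a combination of products with total weight $O(M\log q)$. This settles distributions with few atoms. Next, the average bias under the empirical distribution of $M$ draws is a polynomial in $1/M$ of degree below $q$. Its value at zero is the bias under the true distribution, and it is controlled by the values with $M\le16q^4$.

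**The welfare estimator.** Fix $2\le q\le m$. For a given unit, form $q$ disjoint blocks of $\lfloor m/q\rfloor$ observations, with means $\bar X_1,\dots,\bar X_q$. Let $S_\ell$ be the sum of block $\ell$ divided by $m$. Let $R$ be the sum of the leftover observations divided by $m$, so that $Y=R+\sum_\ell S_\ell$. Write $S_{-\ell}$ for the $q-1$ block variables other than $S_\ell$. The *signed cross-validation* estimator is

$$
\hat w(\delta)=\frac1q\sum_{\ell=1}^q(\bar X_\ell-k)\;\tilde a_{\delta-R}(S_{-\ell}),
\qquad
\hat W(\beta)=\frac1n\sum_{i=1}^n\hat w_i\big(\delta(z_i;\beta)\big). \tag{2.2}
$$

Since $\bar X_\ell$ is independent of $(S_{-\ell},R)$, applying Theorem 1 conditionally on $R$ gives

$$
\big|\mathbb E\,\hat w(\delta)-(\mu-k)\Pr(Y>\delta)\big|\le\epsilon_q\,|\mu-k|. \tag{2.3}
$$

This is our substitute for Stein's identity. We use

$$
q=\min\{m,\lceil\log_2n\rceil\}. \tag{2.4}
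$$

Blocking keeps the variance under control when $m$ is large. It also limits the computation to at most $4^q\le4n^2$ resampled means per unit.

### 2.3. Gaussian, binomial and leave-one-out methods

**Gaussian data.** A Gaussian $Y_i$ with known variance can be split into any number of i.i.d. replicates by adding noise (Neufeld et al., 2024). Our results therefore contain the root-$n$ regret guarantee of CLSSX, with a larger logarithmic factor. Duplication plays the role that added noise plays in the coupled bootstrap of Oliveira, Lei and Tibshirani (2024), but it needs no knowledge of the noise law.

**Binomial data.** The binomial risk estimator of Chen and Lei (2025) has bias at most $2^{-m}$ times the $m$-th finite difference of the rule. That difference vanishes for the low-degree polynomials they use. For a central threshold it is of order $2^m/\sqrt m$, so their bound is not exponentially small for selection. Theorem 1 covers such thresholds, for all distributions.

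**Leave-one-out methods.** Suppose the $G_i$ are drawn independently from a prior and the posterior mean given $Y_i$ crosses the cost once, from below. The best selection rule based on $Y_i$ is then a threshold. Our method competes with this oracle, which uses the mean of all $m$ observations. Leave-one-out regression allows more general rules, but its oracle is built from $m-1$ observations.

## 3. Theoretical Guarantees

### 3.1. Main regret bound

**Theorem 2.** *Let $n\ge3$ and $m\ge2$, and let $\hat\beta$ maximize (2.2) with $q$ as in (2.4). For all $G_1,\dots,G_n$ with finite variance,*

$$
\mathrm{Regret}_n\le C\,s\Big\{(\log n)^3\sqrt{\frac Vn}+m^5\,2^{-m}\Big\}.
$$

*The same bound holds for $\mathbb E\sup_\beta|\hat W(\beta)-W(\beta)|$.*

The procedure does not use $s$ or the variances. The thresholds need not be bounded, and the variances need not be bounded away from zero. Unequal sample sizes can be handled by choosing $q_i$ unit by unit. The same proof then replaces the second term by $\frac Cn\sum_i|\mu_i-k_i|\,m_i^5\,2^{-m_i}$.

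### 3.2. Lower bound

Define

$$
\mathfrak R(n,m,V)=\sup_{z_{1:n},\,\mathcal D}\;\inf_{a_{1:n}}\;\sup_{G_{1:n}:\,s\le1}\mathrm{Regret}_n .
$$

The outer supremum is over contexts and over classes of VC dimension at most $V$. The infimum is over all procedures, including those that do not use thresholds.

**Theorem 3.** *For all $m\ge1$ and $1\le V\le n$,*

$$
\mathfrak R(n,m,V)\ge c\Big\{\sqrt{\frac Vn}+\frac{2^{-m}}{\sqrt m}\Big\}.
$$

*This holds even if every $G_i$ is supported on the same two known points.*

The first term is the usual cost of learning $V$ signs. The second is a failure of identification, and it does not shrink as $n$ grows. It comes from the classical construction of two distributions on Chebyshev nodes that share $m$ moments. We place the cost so that they call for opposite decisions at the central count.

Theorems 2 and 3 prove (1.3). They also locate the critical sample size. For fixed $V$, the minimax regret is $\tilde O(n^{-1/2})$ once $m\ge\frac12\log_2n$. If $m\le(\frac12-\eta)\log_2n$ for some $\eta>0$, it is at least $c\,n^{-1/2+\eta}/\sqrt{\log n}$.

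## 4. Extensions

### 4.1. Rules that use estimated standard errors

Thresholds often depend on a standard error computed from the same observations. With skewed data, that standard error is dependent on $Y_i$. We now allow such rules.

Let $a_\beta(x,z)\in\{0,1\}$ be symmetric in $x\in\mathbb R^m$, and suppose the sets $\{(x,z):a_\beta(x,z)=1\}$ have VC dimension at most $V$. Define welfare and regret as before, with $a_\beta(X_i,z_i)$ as the decision for unit $i$. Put $h=\lfloor m/2\rfloor$.

**Assumption 1.** For each $(z,\beta)$, the rule depends on $(x_1,\dots,x_h)$ only through a statistic that takes at most $L$ values.

For example, suppose the rule rounds the data to an equally spaced grid of $K+1$ points. It may then use the sample mean and sample variance in any way. The sum and the sum of squares of the first $h$ rounded values serve as the statistic, so $L\le(mK+1)(mK^2+1)$. This covers $t$-statistics and empirical Bayes rules with estimated variances. The distributions $G_i$ remain arbitrary, and only $\log L$ enters the result.

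Let $J=\lceil\log_2(nL)\rceil$ and $d=\lfloor h/(2J^2)\rfloor$. For $0\le t\le h$, let $X^{[t]}$ be the unit's sample after $X_{h+1},\dots,X_{h+t}$ have been overwritten by $X_1,\dots,X_t$. For $t\ge1$, let $\bar X^{[t]}$ be the mean of the $t$ original values that were overwritten. Define

$$
\hat w(\beta)=\sum_{\ell=1}^Jc_\ell\,\big(\bar X^{[\ell^2d]}-k\big)\,a_\beta\big(X^{[\ell^2d]},z\big),
\qquad
c_\ell=2(-1)^{\ell-1}\frac{\binom{2J}{J+\ell}}{\binom{2J}{J}}. \tag{4.1}
$$

This needs only $J$ evaluations of the rule per unit.

**Theorem 4.** *Suppose Assumption 1 holds, $n\ge3$ and $m\ge4J^2$. Let $\hat\beta$ maximize the average of (4.1) over units. For all $G_1,\dots,G_n$ with finite variance,*

$$
\mathrm{Regret}_n\le C\,s\,J^2\sqrt{V/n}.
$$

We do not know whether the requirement $m\ge4J^2$ can be weakened to $m\ge CJ$ for these rules.

### 4.2. Squared error

The same construction estimates squared-error risk. Let $f(y)=\int\mathbf 1\{y>\delta\}\,\nu(d\delta)$, where $\nu$ is a finite signed measure on $[-\infty,\infty)$ with total variation $\|\nu\|$. Bounded, continuous, monotone shrinkage rules have this form. Take $k=0$ in (2.2), and let $\hat\sigma^2$ be the unbiased sample variance. Define

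$$
\hat R=f(Y)^2-2\int\hat w(\delta)\,\nu(d\delta)+Y^2-\frac{\hat\sigma^2}{m}.
$$

Expanding the square and integrating (2.3) gives

$$
\big|\mathbb E\hat R-\mathbb E(f(Y)-\mu)^2\big|\le2\,|\mu|\,\|\nu\|\,\epsilon_q
$$

for every distribution with finite variance.

## 5. Conclusion

Root-$n$ regret in compound selection does not require Gaussian estimates or known variances. Logarithmically many independent observations per unit suffice, and fewer do not. Our analysis is theoretical, and we have not optimized the logarithmic factors or the constants. It relies on i.i.d. sampling within each unit. Serially dependent and regression-adjusted micro-data remain open.

## Appendix A. Proofs

Several tools below come from other fields.

- Products of reflections, and their link to Chebyshev polynomials, are familiar from quantum walks (Szegedy, 2004).
- Lemma A.2 adapts the bound on integer weights of Muroga, Toda and Takasu (1961).
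- Bounding a polynomial from its values on a grid follows Ehlich and Zeller (1964). Related interpolation in a population size appears in Aaronson and Shi (2004) and in Chen, Garza-Vargas, Tropp and van Handel (2024).
- The square nodes in (4.1) resemble constructions of polynomials with a zero of high order at 1 (Borwein, Erdélyi and Kós, 1999).

### Proof of Proposition 1

*Bias.* Put $\phi_j=\mathbb E\,\zeta(S_1)^j$. A vector $v$ with $r(v)=r$ is specified by $r$ positions out of $q-1$ and an ordered list of $r$ positive integers summing to $q$. The choice of positions cancels the binomial coefficient in (2.1). The target $\mathbb Ea=\phi_1^q$ supplies the missing term $r=q$. Hence

$$
\mathbb Ea-\mathbb E\tilde a=\sum_{r=1}^q\Big(-\frac12\Big)^{q-r}\sum_{\substack{j_1+\dots+j_r=q\\ j_1,\dots,j_r\ge1}}\phi_{j_1}\cdots\phi_{j_r}. \tag{A.1}
$$

Work in the complex $L^2$ space of the law of $S_1$. Let $Z$ be multiplication by $\zeta$, and let $\Pi f=\mathbb Ef(S_1)$. Consider

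$$
\mathbb E\Big[Z\,(\Pi-\tfrac12I)\,Z\cdots(\Pi-\tfrac12I)\,Z\,\mathbf 1\Big],
$$

with $q$ copies of $Z$. Expand the $q-1$ brackets. Choosing $\Pi$ in $r-1$ of them cuts the copies of $Z$ into runs of lengths $j_1,\dots,j_r$. This choice contributes $(-1/2)^{q-r}\phi_{j_1}\cdots\phi_{j_r}$, so the expression equals (A.1).

The operator $Z$ is unitary. The operator $\Pi-\frac12I$ has norm $\frac12$ because $\Pi$ is an orthogonal projection. Therefore (A.1) has modulus at most $2^{-(q-1)}$.

*Boundedness.* Write $\zeta_\ell=\zeta(x_\ell)$. The beta integral gives

$$
\binom{q-1}{r}^{-1}=q\int_0^1t^r(1-t)^{q-1-r}\,dt .
$$

Let $[\omega^q]$ denote the coefficient of $\omega^q$ in a power series. Substituting into (2.1),

$$
\tilde a(x)=-(-2)^{-q}\,q\int_0^1[\omega^q]\prod_{\ell=1}^{q-1}\Big(1-t-2t\,\frac{\omega\zeta_\ell}{1-\omega\zeta_\ell}\Big)\,dt .
$$

For $0<t<1$, set $\rho=\sqrt{(1-t)/(1+t)}<1$. The $\ell$-th factor equals

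$$
(1+t)\,\frac{\rho^2-\omega\zeta_\ell}{1-\omega\zeta_\ell}.
$$

If $|y|=\rho$, then $|\rho^2-y|=|y|\,|\bar y-1|=\rho\,|1-y|$. Thus every factor has modulus exactly $(1+t)\rho$ on the circle $|\omega|=\rho$. Cauchy's estimate bounds the coefficient by $(1+t)^{q-1}/\rho$. Substituting $t=1-2y$,

$$
\begin{aligned}
|\tilde a(x)|&\le q\,2^{-q}\int_0^1\frac{(1+t)^{q-1/2}}{(1-t)^{1/2}}\,dt
=q\int_0^{1/2}\frac{(1-y)^{q-1/2}}{y^{1/2}}\,dy\\
&\le\sqrt\pi\,\frac{\Gamma(q+1/2)}{\Gamma(q)}\le\sqrt{\pi q}.
\end{aligned}
$$

The last step uses the log-convexity of $\Gamma$. ∎

### Proof of Theorem 1

The first two lemmas write a threshold as a combination of products.

**Lemma A.1.** *On any $N\ge2$ consecutive integers, each function $j\mapsto\mathbf 1\{j>t\}$ equals $\sum_pc_p\,e^{2\pi\mathrm ipj/N}$ for some coefficients with $\sum_p|c_p|\le2+\log\lfloor N/2\rfloor$.*

*Proof.* Regard the function as the indicator of an interval in $\mathbb Z/N\mathbb Z$. Its Fourier coefficients satisfy $|c_0|\le1$. For $0<|p|\le N/2$, summing a geometric series gives

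$$
|c_p|\le\frac1{N|\sin(\pi p/N)|}\le\frac1{2|p|}.
$$

Sum these bounds over $p$. ∎

**Lemma A.2.** *Let $x_1,\dots,x_M$ be real numbers, not necessarily distinct, and let $q\ge2$. For each $\delta$ there are functions $\zeta_p$ from $[M]$ to the unit circle and coefficients $c_p$ such that*

$$
\mathbf 1\{x_{i_1}+\dots+x_{i_q}>\delta\}=\sum_pc_p\prod_{\ell=1}^q\zeta_p(i_\ell)
\quad\text{for all }i_1,\dots,i_q\in[M],
$$

*and $\sum_p|c_p|\le4M\log(q+1)$.*

*Proof.* If $\delta$ is infinite, the rule is constant and the claim is immediate. Otherwise subtract $\delta/q$ from each $x_i$, so that $\delta=0$. Let $\mathcal V$ be the set of nonnegative integer vectors in $\mathbb R^M$ with sum $q$. Consider the polyhedron of all $y\in\mathbb R^M$ such that, for every $v\in\mathcal V$,

$$
\langle v,y\rangle\ge1\ \text{ if }\langle v,x\rangle>0,
\qquad
\langle v,y\rangle\le0\ \text{ otherwise}.
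$$

It contains a large multiple of $x$. The constraints have rank $M$, because $\mathcal V$ contains $q$ times each coordinate vector. The polyhedron therefore has a vertex. This vertex equals $A^{-1}b$, where $A$ is nonsingular with rows in $\mathcal V$ and $b\in\{0,1\}^M$.

Put $y=|\det A|\,A^{-1}b$. By Cramer's rule, each $y_i$ is, up to sign, the determinant of an integer matrix whose rows have norm at most $q+1$. Hadamard's inequality shows that $y_i$ is an integer with $|y_i|\le(q+1)^M$. For all $v\in\mathcal V$,

$$
\mathbf 1\{\langle v,x\rangle>0\}=\mathbf 1\{\langle v,y\rangle>0\},
\qquad
|\langle v,y\rangle|\le N_0:=q(q+1)^M .
$$

Apply Lemma A.1 on the integers in $[-N_0,N_0]$, and take $\zeta_p(i)=\exp\{2\pi\mathrm ipy_i/(2N_0+1)\}$. The total weight is at most

$$
2+\log N_0\le(M+3)\log(q+1)\le4M\log(q+1). \qquad\blacksquare
$$

We now prove the theorem. The map $a\mapsto\tilde a$ is linear, and it evaluates $a$ only on lists of length $q$ drawn from its arguments. We may therefore apply Proposition 1 term by term to the expansions above.

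*Gridded data.* After an affine change of scale, the data lie in $\{0,\dots,K\}$ and every sum of $q$ values lies in $\{0,\dots,qK\}$. By Lemma A.1, $a_\delta$ is a combination of products with total weight at most $2+\log qK$. Proposition 1 gives both claims.

*Boundedness in general.* Apply Lemma A.2 to the $M=q-1$ arguments of $\tilde a_\delta$. Proposition 1 gives

$$
|\tilde a_\delta|\le4(q-1)\log(q+1)\sqrt{\pi q}\le\Lambda_q .
$$

*Bias in general.* Define the bounded function

$$
g(x_1,\dots,x_q)=a_\delta(x_1,\dots,x_q)-\tilde a_\delta(x_1,\dots,x_{q-1}).
$$

We must bound $\mathbb Eg(S_1,\dots,S_q)$. Let $\xi_1,\dots,\xi_M$ be independent copies of $S_1$. Let $I_1,\dots,I_q$ be independent and uniform on $[M]$, independent of $\xi$. Put

$$
b_M=\mathbb E\,g(\xi_{I_1},\dots,\xi_{I_q}).
$$

Condition on $\xi$, and apply Lemma A.2 and Proposition 1 to the i.i.d. labels $I_\ell$. This gives

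$$
|b_M|\le4M\log(q+1)\,2^{1-q}. \tag{A.2}
$$

Next, condition instead on the partition of $[q]$ formed by ties among the labels. With $t=1/M$, a given partition with $j$ blocks has probability

$$
\frac{M(M-1)\cdots(M-j+1)}{M^q}=t^{\,q-j}\prod_{i=1}^{j-1}(1-it).
$$

The conditional expectation of $g$ given the partition does not depend on $M$. Hence $b_M=P(1/M)$ for one real polynomial $P$ of degree at most $q-1$. At $t=0$ only the partition into singletons contributes, so

$$
P(0)=\mathbb Eg(S_1,\dots,S_q).
$$

Let $M_0=4q^2$, and let $\|\cdot\|$ denote the supremum norm on $[0,1/M_0]$. Every point of this interval lies within $M_0^{-2}$ of a node $1/M$, with $M$ an integer and $M_0\le M\le M_0^2$. By (A.2), at these nodes

$$
|P|\le B:=128\,q^4\log(q+1)\,2^{-q}.
$$

Markov's inequality states that a polynomial of degree at most $q$ on an interval of length $\lambda$ satisfies $\|P'\|\le2q^2\|P\|/\lambda$. Therefore

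$$
\|P\|\le B+M_0^{-2}\cdot2q^2M_0\,\|P\|=B+\tfrac12\|P\|.
$$

It follows that $|P(0)|\le2B=\epsilon_q$. ∎

### Proof of Theorem 2

The next lemma passes from evaluation to regret. It is also used for Theorem 4.

**Lemma A.3.** *Let $a_i(\beta)\in\{0,1\}$ and $\hat w_i(\beta)$ be functions of unit $i$'s data. Put $g_i(\beta)=\hat w_i(\beta)-(\mu_i-k_i)\,a_i(\beta)$. Suppose that:*

1. *$|\mathbb Eg_i(\beta)|\le\epsilon\,|\mu_i-k_i|$ for all $i$ and $\beta$;*
2. *$\sup_\beta|g_i(\beta)|\le H_i$, where $\mathbb EH_i^2\le\Lambda^2\,\mathbb E(Y_i-k_i)^2$;*
3. *for each realization of the data, the vector $(\hat w_i(\beta),a_i(\beta))_{i\le n}$ takes at most $\mathcal N$ values as $\beta$ varies.*

*Then a maximizer $\hat\beta$ of $\hat W=n^{-1}\sum_i\hat w_i$ exists, and*

$$
\mathrm{Regret}_n\le2s\Big(\epsilon+\Lambda\sqrt{\frac{2\log\mathcal N}{n}}\Big).
$$

*Proof.* A maximizer exists by condition 3. We have $\hat W-u=n^{-1}\sum_ig_i$ and $n^{-1}\sum_i|\mu_i-k_i|\le s$. Since $\hat W(\beta)\le\hat W(\hat\beta)$, every $\beta$ satisfies

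$$
\begin{aligned}
W(\beta)-\mathbb Eu(\hat\beta)
&\le\mathbb E[u(\beta)-\hat W(\beta)]+\mathbb E[\hat W(\hat\beta)-u(\hat\beta)]\\
&\le2\epsilon s+\mathbb E\sup_{\beta'}\frac1n\sum_i\{g_i(\beta')-\mathbb Eg_i(\beta')\}.
\end{aligned}
$$

By symmetrization, the last term is at most $2\,\mathbb E\sup_{\beta'}n^{-1}\sum_i\varepsilon_ig_i(\beta')$, where the $\varepsilon_i$ are independent random signs. For a finite set $\mathcal A\subset\mathbb R^n$, the sub-Gaussian maximal inequality gives

$$
\mathbb E\max_{g\in\mathcal A}\sum_i\varepsilon_ig_i\le\max_{g\in\mathcal A}\|g\|_2\,\sqrt{2\log|\mathcal A|}.
$$

Apply this conditionally on the data. Then use $\mathbb E(\sum_iH_i^2)^{1/2}\le\Lambda s\sqrt n$. ∎

We check the three conditions for (2.2). Condition 1 holds with $\epsilon=\epsilon_q$ by (2.3). For condition 2, Theorem 1 allows

$$
H_i=\frac{\Lambda_q}{q}\sum_{\ell=1}^q|\bar X_{i\ell}-k_i|+|\mu_i-k_i|.
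$$

Each block has at least $m/(2q)$ observations, so $\mathbb E(\bar X_{i\ell}-k_i)^2\le2q\,\mathbb E(Y_i-k_i)^2$. We may take $\Lambda=\Lambda_q\sqrt{2q}+1$.

For condition 3, both $\hat w_i$ and $a_i$ depend on $\beta$ only through comparisons of $\delta(z_i;\beta)$ with the numbers $R_i+\sum_\ell v_\ell S_{i\ell}$. Here $v$ ranges over the nonnegative integer vectors of length $q$ with sum $q$, and there are at most $4^q$ of them. By the Sauer–Shelah lemma, a class of VC dimension $V$ picks out at most $(N+1)^V$ subsets of $N$ points. Thus

$$
\log\mathcal N\le V\log(n4^q+1)\le CV\log n .
$$

Since $q\le C\log n$, we obtain $\Lambda\sqrt{\log\mathcal N}\le C(\log n)^3\sqrt V$. If $q=m$, then $\epsilon_q\le256\,m^52^{-m}$. Otherwise $2^{-q}\le1/n$, and so $\epsilon_q\le Cn^{-1/2}$. Lemma A.3 gives the regret bound.

For the bound on $\mathbb E\sup_\beta|\hat W-W|$, apply the same symmetrization and maximal inequality to the vectors $\pm(\hat w_i(\beta))_{i\le n}$, and add the bias $\epsilon_qs$. ∎

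### Proof of Theorem 3

It suffices to bound $\mathfrak R$ below by each of the two terms separately.

*The term $2^{-m}/\sqrt m$.* Let the observations take the values $\pm1$, and give all units the same cost $k$. Let $\mathcal D$ consist of the constant rational thresholds, which has VC dimension one.

Let $\pi_+$ be the law of $\cos\vartheta$ when $\vartheta$ is uniform on $\{2\ell\pi/(m+1):0\le\ell\le m\}$. Define $\pi_-$ in the same way from $\{(2\ell+1)\pi/(m+1):0\le\ell\le m\}$, and $\pi_0$ from the uniform distribution on $[0,2\pi]$. Under both discrete laws, $\cos j\vartheta$ has mean zero for $1\le j\le m$. Its mean for $j=m+1$ is $+1$ under the first and $-1$ under the second.

The coefficient of $\cos((m+1)\vartheta)$ in $\cos^{m+1}\vartheta$ is $2^{-m}$. Consequently, if $f$ is a polynomial of degree at most $m+1$ with coefficient $\alpha$ on $\mu^{m+1}$, then

$$
\int f\,d\pi_\pm=\int f\,d\pi_0\pm\alpha\,2^{-m}. \tag{A.3}
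$$

Let $T_i$ count the positive observations of unit $i$. Given $\mu_i=\mu$, the probability that $T_i=j$ is

$$
p_j(\mu)=\binom mj\,2^{-m}(1+\mu)^j(1-\mu)^{m-j}.
$$

Set $j_0=\lfloor m/2\rfloor$, and choose

$$
k=\frac{\int\mu\,p_{j_0}\,d\pi_0}{\int p_{j_0}\,d\pi_0}\in[-1,1].
$$

Write $\gamma_\pm(j)=\int(\mu-k)\,p_j\,d\pi_\pm$. By (A.3), $\gamma_+(j_0)$ and $\gamma_-(j_0)$ have opposite signs and the common absolute value

$$
\Delta=\binom m{j_0}4^{-m}\ge c\,\frac{2^{-m}}{\sqrt m}.
$$

For $\theta\in\{+,-\}$, draw the $\mu_i$ independently from $\pi_\theta$. By (A.3), the law of the whole data set does not depend on $\theta$, and every count has positive probability. For any procedure, the numbers

$$
\bar a_j=\frac1n\sum_i\mathbb E[a_i\mid T_i=j]\in[0,1]
$$

are therefore the same under both priors. The procedure's average welfare is $\sum_j\gamma_\theta(j)\,\bar a_j$.

The binomial family has monotone likelihood ratios, so the posterior mean is nondecreasing in $j$. Some fixed threshold thus has average welfare $\sum_j\max\{\gamma_\theta(j),0\}$. The average regret under $\pi_\theta$ is at least

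$$
\sum_j\big[\max\{\gamma_\theta(j),0\}-\gamma_\theta(j)\,\bar a_j\big]
\ge\max\{\gamma_\theta(j_0),0\}-\gamma_\theta(j_0)\,\bar a_{j_0},
$$

because every summand is nonnegative. The right-hand sides for the two priors add up to $\Delta$. Some configuration of means therefore has regret at least $\Delta/2$. Every configuration has $s\le2$. Halving the observations and the cost gives $\mathfrak R\ge\Delta/4$.

*The term $\sqrt{V/n}$.* Split the units into $V$ groups, each of size at most $2n/V$. Let $z_i$ record the group, and set $k_i=0$. Let $\mathcal D$ assign the threshold $-m$ or $m$ to each group. This class has $2^V$ members, so its VC dimension is at most $V$.

Let the observations take the values $\pm\sqrt{m/2}$. Put $\tau^2=V/(24n)$. Given signs $\theta_1,\dots,\theta_V$, let each unit in group $g$ have mean $\theta_g\tau$. Then $s^2\le\tau^2+\frac12\le1$. The best member of $\mathcal D$ selects exactly the positive groups. Regret is therefore $\tau$ times the average probability of a wrong decision.

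Put $\eta=\tau/\sqrt{m/2}$, so that $\eta^2\le1/12$. Flipping one sign changes the law of each observation in that group by a Kullback–Leibler divergence of

$$
\eta\log\frac{1+\eta}{1-\eta}\le3\eta^2 .
$$

The total divergence is at most $(2n/V)\cdot m\cdot3\eta^2=1/2$. By Pinsker's inequality, the total variation distance is at most $1/2$. With independent uniform signs, every decision is thus wrong with probability at least $1/4$. Hence $\mathfrak R\ge\tau/4$. ∎

### Proof of Theorem 4

The condition $m\ge4J^2$ ensures that $d\ge1$. Also, $\ell^2d\le h/2$ for $\ell\le J$. Fix a unit and a rule, and put $F_t=\mathbb E\,a_\beta(X^{[t]},z)$. The overwritten values are independent of $X^{[t]}$, so

$$
\mathbb E\,\hat w(\beta)=(\mu-k)\sum_{\ell=1}^Jc_\ell F_{\ell^2d}.
$$

The target is $(\mu-k)F_0$.

*An expansion of $F_t$.* If $m$ is odd, first integrate out the last observation. By Assumption 1, the resulting function has the form

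$$
\sum_{p=1}^L\xi_p(x_1,\dots,x_h)\,\eta_p(x_{h+1},\dots,x_{2h}),
$$

where the $\xi_p$ are indicators of disjoint sets and $0\le\eta_p\le1$. Take the Hoeffding decompositions $\xi_p=\sum_A\xi_{p,A}$ and $\eta_p=\sum_A\eta_{p,A}$ in $L^2(G^h)$, with $A$ ranging over subsets of $[h]$.

Suppose the two halves share the coordinates in $D\subseteq[h]$ and are otherwise independent. Conditioning on the shared coordinates shows that the expected decision is

$$
\sum_p\sum_{A\subseteq D}\langle\xi_{p,A},\eta_{p,A}\rangle .
$$

By symmetry of the rule, this equals $F_{|D|}$. Averaging over all $D$ of size $t$ gives

$$
F_t=\sum_{j=0}^h\theta_j\,\frac{\binom tj}{\binom hj},
\qquad
\theta_j=\sum_p\sum_{|A|=j}\langle\xi_{p,A},\eta_{p,A}\rangle .
$$

Orthogonality and the Cauchy–Schwarz inequality give

$$
\sum_j|\theta_j|\le\sum_p\|\xi_p\|_2\,\|\eta_p\|_2\le\sqrt L .
$$

*Bias.* By the definition of $c_\ell$,

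$$
F_0-\sum_{\ell=1}^Jc_\ell F_{\ell^2d}=\binom{2J}{J}^{-1}\sum_{\ell=-J}^J(-1)^\ell\binom{2J}{J+\ell}F_{\ell^2d}.
$$

The sum on the right is a finite difference of order $2J$ in $\ell$. For $j<J$, the function $\ell\mapsto\binom{\ell^2d}{j}$ is a polynomial of degree below $2J$, so its contribution vanishes. For $j\ge J$ and $t\le h/2$, we have $\binom tj/\binom hj\le(t/h)^j\le2^{-J}$. Since $4^J/\binom{2J}J\le2\sqrt J$, the display is bounded in absolute value by

$$
2\sqrt{JL}\;2^{-J}\le\frac{2\sqrt J}{n}.
$$

Condition 1 of Lemma A.3 therefore holds with $\epsilon=2\sqrt J/n$.

*Envelope and complexity.* Take

$$
H=|\mu-k|+\sum_\ell|c_\ell|\,\big|\bar X^{[\ell^2d]}-k\big|.
$$

We have $|c_\ell|\le2$, $\sum_\ell|c_\ell|\le2\sqrt J$ and $d\ge m/(12J^2)$. Moreover,

$$
\big\|\bar X^{[\ell^2d]}-k\big\|_2\le|\mu-k|+\frac{\sigma}{\ell\sqrt d}.
$$

Minkowski's inequality gives condition 2 with $\Lambda=CJ(1+\log J)$.

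Each rule is evaluated at $n(J+1)$ points in total, including the original samples. By the Sauer–Shelah lemma, $\log\mathcal N\le V\log\{n(J+1)+1\}\le CVJ$. Lemma A.3 now bounds the regret by

$$
Cs\,J^{3/2}(1+\log J)\sqrt{V/n}\le Cs\,J^2\sqrt{V/n}. \qquad\blacksquare
$$
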